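\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{cproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Partitioning infinite hypergraphs into tight paths]{Partitioning edge-coloured infinite complete hypergraphs into monochromatic tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rado's theorem on monochromatic path partitions has been extended in two directions: by Soukup to complete graphs of every infinite order, and by Elekes, Soukup, Soukup and Szentmikl\'ossy to tight paths in countable hypergraphs. We prove a common generalisation in ZFC. For every $k\ge2$, every finitely edge-coloured complete $k$-uniform hypergraph, of any infinite order, can be partitioned into monochromatic generalised tight paths of different colours. For $k=2$ this gives a new proof of Soukup's theorem. We also show that, under $\diamondsuit$, a more rigid notion of tight path admits no such theorem.
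\end{abstract}

\maketitle

\section{Introduction}

All colourings in this paper are edge colourings with finitely many colours.

In 1978, Rado \cite{R} proved that however the complete graph on $\mathbb N$ is coloured, its vertex set splits into monochromatic finite paths and rays of different colours. He asked for an uncountable version and proposed the following notion. A graph with a well-order $\prec$ on its vertices is a \emph{generalised path} if, whenever $u\prec v$, the vertex $v$ has a neighbour $w$ with $u\preceq w\prec v$. After the case of $\aleph_1$ vertices and two colours had been settled in \cite{ESSS}, Soukup solved Rado's problem.

\begin{theorem}[Soukup \cite{S}]\label{soukup}
Every coloured infinite complete graph can be partitioned into monochromatic generalised paths of different colours.
\end{theorem}

B\"urger and Pitz \cite{BP} then confirmed Soukup's conjecture that $2r-1$ generalised paths suffice for every $r$-coloured $K_{\kappa,\kappa}$ with $\kappa$ infinite. Li and Wang \cite{LW} recently showed that the finite counterparts of both bounds are false.

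A second line of research concerns $k$-uniform hypergraphs, or \emph{$k$-graphs}. A finite or one-way infinite sequence of distinct vertices is a \emph{tight path} if any $k$ consecutive vertices form an edge. Gy\'arf\'as and S\'ark\"ozy \cite{GS} extended Rado's theorem to loose paths and asked about tight ones. Their question has a positive answer; see \cite{BCF} for a further extension to Berge paths.

\begin{theorem}[Elekes, Soukup, Soukup and Szentmikl\'ossy {\cite[\S3]{ESSS}}]\label{countable}
Every coloured countably infinite complete $k$-graph can be partitioned into monochromatic tight paths of different colours.
\end{theorem}

We know of no earlier result of this kind for uncountable hypergraphs, and we first need a notion of path for them. A well-ordered graph is a generalised path if and only if each of its intervals induces a connected graph (cf.\ \cite[Observation 5.2]{ESSS}). We replace connectivity by its usual tight analogue: two edges of a $k$-graph lie in the same \emph{tight component} if they are linked by a finite sequence of edges in which successive members share $k-1$ vertices.

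\begin{definition}\label{def:path}
A well-ordered $k$-graph $P$ is a \emph{generalised tight path} if any $k$ consecutive vertices form an edge and, for every interval $J$ with at least $k$ vertices, some tight component of $P[J]$ covers $J$ and contains all these edges within $J$.
\end{definition}

For order types at most $\omega$ this gives the usual tight paths, and for $k=2$ it is Rado's notion. Our main result solves Rado's problem in every uniformity.

\begin{theorem}\label{main}
Let $k\ge2$ and $r\ge1$. Every $r$-edge-coloured complete $k$-graph of infinite order can be partitioned into at most $r$ monochromatic generalised tight paths of different colours.
\end{theorem}

One might ask for more at the limits. Call a generalised tight path $(v_\alpha)$ in a $3$-graph \emph{rigid} if, for every limit $\delta$ such that $v_{\delta+1}$ exists, there are cofinally many $\alpha<\delta$ for which $v_\alpha v_{\alpha+1}v_\delta v_{\delta+1}$ is a tight path. This is too much to ask.

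\begin{proposition}\label{diamond}
Under $\diamondsuit$, there is a $2$-colouring of the complete $3$-graph on $\omega_1$ without an uncountable monochromatic rigid path.
\end{proposition}

The proofs in \cite{S,BP} repeatedly pass to large complete or half-complete bipartite subgraphs with fewer colours. For hypergraphs one would have to apply the pigeonhole principle to pairs of vertices with infinitely many classes. This fails badly, as $K_{\omega_1}$ is a countable union of forests \cite{EK}. We instead record all obstructions in a system of finite words and apply Ramsey's theorem to the coordinates of these words.

Some ideas are borrowed. Treating connectivity, shorter paths and limit steps as three separate requirements follows Soukup \cite[Lemma 4.6]{S}. Linking vertices by an ultrafilter, and covering finitely many vertices by Ramsey's theorem, are adapted from \cite{ESSS}. Apart from Ramsey's theorem, the only results we quote in the proof of Theorem~\ref{main} are Theorem~\ref{countable} and Shelah's theorem on scales. In particular, we do not use Theorem~\ref{soukup}.

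Section~\ref{sec2} states three lemmas and derives Theorem~\ref{main} from them. The lemmas are proved in Sections~\ref{sec3}--\ref{sec5}, and Proposition~\ref{diamond} in Section~\ref{sec6}.

\subsection*{Notation}
Until Section~\ref{sec6} we fix an uncountable cardinal $\kappa$, a set $V$ of size $\kappa$ and a colouring $c\colon[V]^k\to\{1,\dots,r\}$. From now on, \emph{path} means generalised tight path. The letters $\lambda,\mu,\nu,\rho,\chi$ denote infinite cardinals. A set is \emph{small} if its size is less than $\kappa$, and it \emph{avoids} $Z$ if it is disjoint from $Z$. A \emph{block} is a set of $k-1$ vertices; within a path, blocks may be listed in any order. A vertex $a\notin Y$ \emph{dominates} $Y$ in colour $j$ if $c(\{a\}\cup u)=j$ for every block $u\subseteq Y$.

\section{A high-level proof of the main result}\label{sec2}

\subsection{A rough outline}
Our paths alternate between single vertices and blocks, with each single vertex dominating the union of the two blocks next to it. A \emph{hub} is a supply of such pieces in one colour from which long paths can be built.

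To find hubs, we construct a set of finite words of vertices, one coordinate at a time. Consider any way of reading off a piece from the coordinates built so far. Either these pieces yield a hub, or we can impose a rule which forbids later coordinates to extend the piece monochromatically. By Ramsey's theorem, not all extensions can be forbidden. If we feed in vertices that the hubs found so far cannot absorb, we obtain a hub of a new colour. This can happen at most $r$ times.

\subsection{The three ingredients}
Fix a colour $j$. A \emph{cell} $T=(a_1,a_2,a_3,a_4;y_1,y_2)$ consists of four vertices, its \emph{pins}, and two blocks, whose vertices are its \emph{teeth}. These $2k+2$ vertices are distinct. The \emph{gates} of $T$ are the sequences $g_1(T)=a_1y_1a_2$ and $g_2(T)=a_3y_2a_4$.

A \emph{plug} is a set $X$ of $3(k-1)$ vertices. It \emph{fits} $T$ if it avoids $T$ and every pin of $T$ dominates $y_1\cup y_2\cup X$ in colour $j$. A \emph{route} from $T_0$ to $T_n$ is a sequence $T_0,X_1,T_1,\dots,X_n,T_n$ of cells and plugs, with $n\ge2$, in which $X_i$ fits $T_{i-1}$ and $T_i$, and whose inner terms avoid each other and $T_0\cup T_n$.

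\begin{definition}
Let $\lambda\le\kappa$, and call $\mu$ a \emph{level} if $\mu\le\lambda$ and $\mu<\kappa$. Let $Q=(Q_\mu)$ be a decreasing family of non-empty sets of cells, indexed by the levels, and let $B$ be the set of pins of cells in $Q_\omega$. A set $Z\subseteq V$ is \emph{$\mu$-negligible} if $|Z|\le\mu$ and $|Z\cap B|<\lambda$. We call $Q$ a \emph{hub} of colour $j$ and \emph{capacity} $\lambda$ if the following hold for all levels $\mu$ and all $\mu$-negligible $Z$.
\begin{enumerate}[label=(H\arabic*)]
\item Any two cells of $Q_\mu$, not necessarily distinct, are joined by a route whose cells lie in $Q_\mu$ and whose inner terms avoid $Z$.
\item For every regular $\chi\le\mu$ and every small $Z'$ there is a \emph{fan}: a set of $\chi$ cells of $Q_\mu$ avoiding $Z$, together with $\chi^+$ disjoint plugs avoiding $Z'$, each of which fits $\chi$ pairwise disjoint cells of this set.
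\item If $\lambda<\kappa$, then $|B|\le\lambda$, all $Q_\mu$ are equal, and the cells in (H2) can be chosen \emph{renewable}. This means that for every $\lambda$-negligible set, some cell of $Q_\lambda$ has the same blocks $y_1,y_2$ and has its pins outside that set.
\item If $\lambda=\kappa$, then distinct cells of $Q_\omega$ share no pin, and no vertex of $B$ is a tooth of a cell of $Q_\omega$. Moreover, there is a family of sets of cells, called \emph{parcels}, such that:
\begin{enumerate}[label=(\alph*)]
\item there is a level $\mu'\ge\mu$ such that every set of at most $\mu$ vertices is avoided by all cells of some parcel of size at most $\mu'$ contained in $Q_{\mu'}$;
\item for every sequence of parcels of limit length less than $\cf\kappa$, there are a cell $T\in Q_\mu$ and a plug $X$, both avoiding $Z$, such that $X$ fits $T$ and fits a cell in each of cofinally many parcels of the sequence.
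\end{enumerate}
\end{enumerate}
\end{definition}

For a level $\mu$, a vertex $v$ is \emph{$\mu$-absorbable} into $Q$ if for every $\mu$-negligible $Z\ni v$ there are a cell $T\in Q_\mu$ and a plug $X$ fitting it, both avoiding $Z$, such that $v$ dominates $X$ in colour $j$. If $\lambda=\kappa$, we call $v$ \emph{$\kappa$-absorbable} if it is $\mu$-absorbable for all levels $\mu$. By (H1), the pins of cells in $Q_\mu$ are $\mu$-absorbable.

For a finite set $\cH$ of hubs and $\mu\le\kappa$, let $U_\cH(\mu)$ be the set of vertices that are not $\mu$-absorbable into any hub of $\cH$ of capacity at least $\mu$. This set grows with $\mu$. Hence, if $|U_\cH(\mu)|\ge\mu$ for some $\mu$, then there is a largest such $\mu$. We denote it by $\lambda(\cH)$.

\begin{lemma}\label{cover}
Let $\cH$ be a set of hubs of different colours, in which hubs of the same capacity $\lambda<\kappa$ have disjoint sets of pins. Suppose that $|U_\cH(\mu)|<\mu$ for all $\mu\le\kappa$. Then there is a $\mu$ such that $U_\cH(\mu)$ is finite and, for every finite $F\supseteq U_\cH(\mu)$, the set $V\setminus F$ can be partitioned into monochromatic paths of different colours, each the colour of a hub in $\cH$ of capacity at least $\mu$.
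\end{lemma}

To find hubs we need a strong finite intersection property. Given an infinite set $I$ of positive integers, the \emph{test cardinals} are the $\aleph_{\delta+n}$ with $n\in I$ and $\delta$ zero or a limit.

\begin{definition}
Let $s\ge1$ be an integer. By recursion on $|\bigcup\cA|$, call a family $\cA$ of sets \emph{$s$-good} if
\begin{enumerate}[label=(G\arabic*)]
\item any $s$ members of $\cA$, not necessarily distinct, have a common element, and
\item for every test cardinal $\rho\le|\bigcup\cA|$, every subfamily of size at most $\rho$ is $s$-good on some set of size less than $\rho$.
\end{enumerate}
Here $\cA$ is \emph{$s$-good on $S$} if $\{A\cap S\colon A\in\cA\}$ is $s$-good.
\end{definition}

A \emph{format} is a finite list of coordinates $1,\dots,n$ of two kinds. The values of a \emph{tooth coordinate} are vertices. A \emph{batch coordinate} $p$ comes with an infinite set $L_p\subseteq V$, partitioned into ordered $(3r+1)$-tuples called \emph{batches}, and these are its values. It is \emph{wide} if $|L_p|=\kappa$, and \emph{narrow} otherwise.

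A narrow coordinate $p$ also comes with a filter base $\cD_p$ of size at most $|L_p|^+$ on its batches, such that any set of fewer than $|L_p|$ vertices is avoided by all batches in some member of $\cD_p$. Let $\Lambda$ be the union of the sets $L_p$ over all narrow $p$; it is small. A \emph{word} $w$ assigns a value to each coordinate. Its \emph{trace} is the set of vertices in its tooth coordinates and wide coordinates.

A \emph{rule} consists of a number $m\le n$ and a set of \emph{forbidden} pairs, each formed by a word of length $m$ and a plug. A \emph{selector} $f$ assigns a member of $\cD_p$ to each narrow $p$ and each sequence of values of the coordinates after $p$. Given finitely many rules, a finite set $X\subseteq V$ and a selector $f$, let $C(X,f)$ be the set of words $w$ such that
\begin{itemize}
\item for each narrow $p$, the batch $w(p)$ lies in the set which $f$ assigns to $p$ and the later values of $w$;
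\item for each rule, with number $m$ say, $w{\restriction}m$ forms no forbidden pair with a plug made up of vertices of $X$ and of teeth of $w$ in coordinates after $m$.
\end{itemize}

An \emph{$s$-object} is a small set $O$ of words, together with a small \emph{exceptional set} $E\subseteq V$, such that
\[
\{C(X,f)\colon |X|\le s,\ X\cap E=\emptyset,\ f\text{ a selector}\}
\]
is $s$-good on $O$. When we say that objects are disjoint, or avoid a set, we refer to the traces of their words. A set of words is \emph{rich} if for every $s$ it contains $\kappa$ pairwise disjoint $s$-objects.

\begin{definition}
A \emph{stage} consists of a format, finitely many rules, a set $I$ as above, and a rich set $W$ of words with the following property.
\begin{enumerate}[label=(S)]
\item The traces of the words in $W$ avoid $\Lambda$. If a vertex lies in the traces of two words of $W$, possibly equal, then it occupies the same unique place in both, and the two words agree in that coordinate and in all later tooth coordinates and wide coordinates.
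\end{enumerate}
An \emph{extension} of a stage is a stage obtained by appending coordinates, adding rules and shrinking $I$, all of whose words restrict to words in $W$.
\end{definition}

By richness and (G1), for every small $Z$ and every selector $f$,
\begin{equation}\label{word}
\text{some word in $W\cap C(\emptyset,f)$ has a trace avoiding $Z$.}
\end{equation}

\begin{lemma}\label{extend}
Every stage has extensions of each of the following kinds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One tooth coordinate is appended.
\item One batch coordinate $p$ with prescribed $L_p$ is appended. If $p$ is wide and a small set $Z(b)$ is given for each $b\in L_p$, we may require the following for all new words $w$ and all $b$ in $w(p)$: the trace of $w{\restriction}(p-1)$ avoids $Z(b)$, and a new rule forbids every pair $(w,X)$ in which $X$ meets $Z(b)$.
\item The format is unchanged, and a prescribed finite colouring of $W$ becomes constant.
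\end{enumerate}
\end{lemma}

A \emph{position} $\pi$ consists of four places in a batch coordinate $p$ and $2(k-1)$ tooth coordinates after $p$. It reads off a cell $\pi(w)$ from every $w\in W$.

\begin{lemma}\label{dichotomy}
Given a stage of length $n$, a position $\pi$ with batch coordinate $p$, and a colour $j$, there is an extension with the same format for which one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A rule with number $n$ forbids all $(w,X)$ such that $X$ fits $\pi(w)$ in colour $j$.
\item There is a hub $Q$ of colour $j$ and capacity $|L_p|$ with all its pins in $L_p$, and for each level $\mu$ there is a small set $Z_\mu$ such that $\pi(w)\in Q_\mu$ whenever the trace of $w\in W$ avoids $Z_\mu$.
\end{enumerate}
\end{lemma}

\subsection{Combining the ingredients}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{countable} we may assume that $\kappa$ is uncountable. Start from the stage with one tooth coordinate, no rules and all possible words. We extend it in $\omega$ steps, each of which has three parts.
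\begin{enumerate}
\item Append a tooth coordinate. Then use Lemma~\ref{extend}(c) to ensure that, for each place in a batch coordinate and any $k-1$ later tooth coordinates, the colour of the corresponding edge is the same for all words.
\item Apply Lemma~\ref{dichotomy} to each pair $(\pi,j)$ not yet treated. In case (ii) we say that the hub is \emph{found at} $\pi$.
\item Consider each set $\cH$ of hubs found so far, including $\emptyset$, that has not yet been treated. If $\lambda=\lambda(\cH)$ exists and no hub in $\cH$ has capacity below $\lambda$, append a batch coordinate $p=p(\cH)$ with $L_p\subseteq U_\cH(\lambda)$ and $|L_p|=\lambda$.
\end{enumerate}

To complete the description of (3), suppose that $b$ is not $\mu$-absorbable into a hub $Q$ found at $\pi$. Fix a level $\mu'$, with $\mu'=\mu$ if $\mu<\kappa$, and a $\mu'$-negligible set $Z(b,Q)\ni b$ witnessing this. Let $Z'(b,Q)$ be the set $Z_{\mu'}$ from Lemma~\ref{dichotomy}(ii). Then, for every word $w$ of a later stage:
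\begin{itemize}
\item[$(*)$] If the trace of $w$, up to the length at which $Q$ was found, avoids $Z'(b,Q)$, and if $\pi(w)$ and a plug $X$ fitting it both avoid $Z(b,Q)$, then $b$ does not dominate $X$ in the colour of $Q$.
\end{itemize}
When $p(\cH)$ is wide, we use Lemma~\ref{extend}(b) with $Z(b)=\bigcup_{Q\in\cH}\bigl(Z(b,Q)\cup Z'(b,Q)\bigr)$.

\smallskip
We now select hubs $Q^1,Q^2,\dots$ of different colours $j_1,j_2,\dots$, found at positions $\pi_1,\pi_2,\dots$, and infinite sets $H_0\supseteq H_1\supseteq\cdots$ of tooth coordinates. We write $\cH_m=\{Q^1,\dots,Q^m\}$ and require that
\begin{itemize}
\item $\pi_i$ has batch coordinate $p(\cH_{i-1})$, so $Q^i$ has capacity $\lambda(\cH_{i-1})$;
\item in every word, every plug of teeth from coordinates in $H_i$ fits the cell at $\pi_i$ in colour $j_i$.
\end{itemize}
Let $H_0$ contain all tooth coordinates. Suppose that $\cH_m$ has been selected and that $\lambda=\lambda(\cH_m)$ exists. Adding hubs only shrinks the sets $U_\cH(\mu)$, so no $Q^i$ has capacity below $\lambda$. Hence the coordinate $p=p(\cH_m)$ was appended at some step.

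By (1) and Ramsey's theorem, there is an infinite set $H\subseteq H_m$ of coordinates after $p$ such that each of the $3r+1$ places of $p$ dominates $H$ in some colour. Four places have the same colour $j$. Together with the first $2(k-1)$ members of $H$ they form a position $\pi_{m+1}$. Let $H_{m+1}$ be the rest of $H$. Alternative (i) cannot have occurred for $(\pi_{m+1},j)$, because then $W\cap C(\emptyset,f)$ would be empty at all late stages, contrary to \eqref{word}. So a hub $Q^{m+1}$ of colour $j_{m+1}=j$ was found at $\pi_{m+1}$.

Let $i\le m$. We show that $j\ne j_i$. Go to a stage containing $3(k-1)$ coordinates of $H_{m+1}$. For a word $w$, let $X$ be its plug in these coordinates and let $b$ be a pin of $\pi_{m+1}(w)$. Then $X$ fits $\pi_i(w)$ in colour $j_i$, and $b$ dominates $X$ in colour $j$. So it suffices to find a word for which the hypotheses of $(*)$ hold with $Q=Q^i$.

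If $p$ is wide, then so is the batch coordinate of $\pi_i$, and any word in $W\cap C(\emptyset,f)$ will do by the choice of the sets $Z(b)$. If $p$ is narrow, then the union of all $Z(b,Q^i)$ and $Z'(b,Q^i)$ over $b\in L_p$ is small, so by \eqref{word} the trace of $w$ can avoid it. It remains to deal with the pins of $\pi_i(w)$ when they come from a narrow coordinate. That coordinate precedes $p$, and $Z(b,Q^i)$ is negligible. Hence a selector can keep these pins away from the pins of $Q^i$ that lie in $Z(b,Q^i)$, for every $b$ in $w(p)$. Thus $j\ne j_i$.

The selection therefore stops with a set $\cH=\cH_m$, where $m\le r$, for which $\lambda(\cH)$ does not exist. If $i<i'$ and $Q^i,Q^{i'}$ have the same capacity $\lambda<\kappa$, then the pins of $Q^i$ are $\lambda$-absorbable into $Q^i$ and those of $Q^{i'}$ are not. So Lemma~\ref{cover} applies. Let $\mu$ be as given there, and put $F_0=U_\cH(\mu)$.

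For each $v\in F_0$ and each $Q^i$ of capacity at least $\mu$, fix the sets $Z(v,Q^i)$ and $Z'(v,Q^i)$. By \eqref{word}, there are arbitrarily long words whose traces avoid $F_0$ and all these sets, and whose cell at $\pi_i$ avoids each $Z(v,Q^i)$. By the finite Ramsey theorem, the teeth of such a word in $H_m$ contain a set $Y$ of size $(k-1)(|F_0|+3)$ that each $v\in F_0$ dominates in some colour $j(v)$. By $(*)$, no $j(v)$ is the colour of a hub in $\cH$ of capacity at least $\mu$.

If $v_1,\dots,v_l$ are the vertices of $F_0$ with a given value of $j(v)$, form the monochromatic path $v_1u_1\dots v_lu_l$, using new disjoint blocks $u_i\subseteq Y$. Let $F$ be the vertex set of all these finite paths. Lemma~\ref{cover} partitions $V\setminus F$ using other colours.
\end{proof}

\section{From hubs to paths}\label{sec3}

In this section we prove Lemma~\ref{cover}. Fix a hub $Q$ of colour $j$ and capacity $\lambda$.

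\subsection{Limits}
Consider a well-ordered sequence of distinct vertices. An interval of it \emph{serves} the cell $T=(a_1,\dots,a_4;y_1,y_2)$ if it contains $a_1$ and $y_1$, and also contains $k$ consecutive vertices consisting of a block $u$ and a vertex $a$ that dominates $u\cup y_1$. The sequence is \emph{admissible} if
\begin{itemize}
\item any $k$ consecutive vertices form an edge of colour $j$, and
\item at every limit $\delta$ there start $k$ consecutive vertices, the first $k-1$ of which lie in a plug $X$ such that every interval $[\alpha,\delta)$ serves a cell that $X$ fits.
\end{itemize}

\begin{lemma}
Every admissible sequence is a path in colour $j$.
\end{lemma}

\begin{proof}
Let $J$ be an interval starting at $\alpha$. By transfinite induction, it suffices to pass a limit $\delta>\alpha$ in $J$, assuming that one tight component $K$ of $J$ covers $[\alpha,\delta)$ and contains its edges of consecutive vertices. Take $X$, $T$, $a$ and $u$ as in the definitions. Since $a$ dominates $u\cup y_1$, the edge $\{a\}\cup y_1$ lies in $K$, and hence so does $\{a_1\}\cup y_1$.

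Since $a_1$ dominates $y_1\cup X$, we can replace the vertices of $y_1$, one at a time, by those at $\delta,\dots,\delta+k-2$, as far as these lie in $J$. So $K$ covers them. If $J$ contains the edge starting at $\delta$, we reach an edge sharing $k-1$ vertices with it. Thus $K$ also contains all edges of consecutive vertices in $J\cap[\delta,\delta+\omega)$.
\end{proof}

An admissible sequence is \emph{open of level $\mu$} if it ends with a gate of a cell $T_0\in Q_\mu$. We can then \emph{follow} a route $T_0,X_1,\dots,X_n,T_n$ of new vertices by appending a block of $X_1$, the gate $g_1(T_1)$, a block of $X_2$, and so on up to $g_1(T_n)$.

By (H1), every $Q_{\mu'}$ with $\mu'\ge\mu$ has cells avoiding any given $\mu$-negligible set. So if our sequence lies in a $\mu$-negligible set $Z$, we can \emph{raise} its level to any level $\mu'\geq\mu$ by appending finitely many vertices outside $Z$.

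\subsection{Extending one path}
Fix a level $\mu$. A \emph{task} is either a $\mu$-absorbable vertex, or a cell of $Q_\mu$ that is renewable if $\lambda<\kappa$. An extension \emph{performs} a vertex task if it contains that vertex. It performs a cell task if it serves the cell, with the consecutive vertices $a,u$ in the newly added part.

\begin{lemma}\label{tasks}
Let $P$ be open of level $\mu$, and let $Z\supseteq P$ be $\mu$-negligible. Let $\cT$ be a set of $\tau\le\mu$ tasks, none of which meets $Z\setminus P$. If $\lambda=\kappa$, assume also that the pins of the cell tasks lie outside $Z$ and are not vertex tasks. Then $P$ has an admissible extension by vertices outside $Z$ that performs all tasks. The number of new vertices is finite if $\tau$ is finite, and at most $\tau$ otherwise. If $\tau<\lambda$, the extension is open of level $\mu$.
\end{lemma}

\begin{proof}
We use induction on $\tau$. If $\lambda=\kappa$, then whenever we perform some of the tasks, we temporarily add the pins of all remaining cell tasks to $Z$. By (H4), these pins do not meet the current tasks.

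Suppose first that there is a single task. For a vertex $v\notin P$, take $T^*$ and $X$ avoiding $Z\cup\{v\}$ as in the definition of absorbability, and form
\[
g_1(T^*)\,u_1\,v\,u_2\,g_2(T^*)
\]
with disjoint blocks $u_1,u_2\subseteq X$. Follow a route to $T^*$ that avoids $Z$ and this sequence, and then complete the sequence.

For a cell $T$, put $T'=T$ if $\lambda=\kappa$. If $\lambda<\kappa$, first perform the vertex task $a_1$, and then let $T'\in Q_\mu$ have the same blocks as $T$ and unused pins outside $Z$. By (H1) there are $T^*\in Q_\mu$ and a plug $X$ fitting both $T'$ and $T^*$, where $T^*$ and $X$ avoid $Z$, $T'$ and all used vertices. As before, append
\[
g_1(T^*)\,u_1\,a'_1\,u\,a'_2\,u_2\,g_2(T^*).
\]
Here $a'_1,a'_2$ are the first two pins of $T'$, the block $u$ consists of the unused vertices of $y_1$ padded with vertices of $X$, and $u_1,u_2$ are further blocks in $X$. This settles all finite $\tau$.

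Now let $\tau$ be infinite and $\chi=\cf\tau$. Write $\cT$ as an increasing union of sets $\cT_\alpha$ $(\alpha<\chi)$ of size less than $\tau$. By (H2), take a fan of $\chi$ cells that avoid $Z$, and that also avoid all tasks if $\tau<\lambda$. Choose its plugs to avoid $Z$, the tasks and, if $\lambda<\kappa$, the set $B$. After discarding at most $\chi$ plugs, they also avoid the cells of the fan. If $\tau<\lambda$, set aside one plug $X^*$ and one cell $T^*$ that it fits, and discard the cells meeting $T^*$.

Enumerate the set $F$ of vertices of the remaining cells in order type $\chi$, and let $F_\delta$ consist of the first $\delta$ of them. Call a plug \emph{ready at} $\delta\le\chi$ if for every $\alpha<\delta$ it fits a cell of the fan inside $F_\delta\setminus F_\alpha$. Every plug of the fan is ready at $\chi$.

If $\chi>\omega$, every plug of the fan is also ready at club many $\delta<\chi$. It follows that there is a club $D\subseteq\chi$ at each point of which $\chi^+$ plugs are ready. Indeed, otherwise there would be a stationary set at whose points at most $\chi$ plugs are ready in total, and any other plug would give a contradiction. Choose distinct plugs $X_\delta\neq X^*$, ready at $\delta$, for $\delta\in D$. If $\chi=\omega$, put $D=\omega$; no plugs $X_\delta$ are needed.

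We proceed in rounds $\alpha<\chi$. Along the way we choose a continuous strictly increasing sequence $(\delta_\alpha)$ in $D$ such that all vertices of $F$ used before round $\alpha$ lie in $F_{\delta_\alpha}$.

If $\alpha$ is a limit, we begin the round by appending a block of $X_{\delta_\alpha}$, followed by the first gate of a cell of the fan that avoids $F_{\delta_\alpha}$ and that $X_{\delta_\alpha}$ fits. This serves that cell, and it will not be treated again.

In every round, we next choose $\gamma$ with $\delta_\alpha<\gamma<\chi$ such that all used vertices of $F$ lie in $F_\gamma$. We apply the induction hypothesis to the following tasks, as far as they have not yet been performed: the members of $\cT_\alpha$ that avoid $F\setminus F_\gamma$, and the cells of the fan inside $F_\gamma$. These are fewer than $\tau$ tasks. For this application we enlarge $Z$ by the used vertices, by $X^*\cup T^*$, by the plugs $X_\delta$ still to come and, if $\chi<\lambda$, by $F\setminus F_\gamma$. The enlarged set is $\mu$-negligible, since fewer than $\tau$ vertices have been added to $P$.

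After the round, the used vertices are still bounded in $F$. This holds by the enlargement of $Z$ if $\chi<\lambda$, and by their number if $\chi=\lambda$. So we can choose $\delta_{\alpha+1}>\gamma$.

Let $\theta<\chi$ be a limit and $\alpha<\theta$. The plug $X_{\delta_\theta}$ fits a cell inside $F_{\delta_\theta}\setminus F_{\delta_\alpha}$. This cell is untouched before round $\alpha$ and is treated before round $\theta$. Hence the sequence remains admissible at round $\theta$. After $\chi$ rounds, all tasks have been performed. If $\tau<\lambda$, append a block of $X^*$ and $g_1(T^*)$. The result is admissible for the same reason, and it is open.
\end{proof}

\subsection{Building all paths}

\begin{proof}[Proof of Lemma~\ref{cover}]
Write $U=U_\cH$. Put $\kappa_0=\kappa$, and put $\kappa_{i+1}=|U(\kappa_i)|$ as long as this is infinite. These cardinals decrease, so $U(\kappa_n)$ is finite for some $n$. We show that $\mu=\kappa_n$ is as required.

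Let $A_0=V\setminus U(\kappa)$ and $A_i=U(\kappa_{i-1})\setminus U(\kappa_i)$ for $1\le i\le n$. Thus $|A_i|\le\kappa_i$. Assign each vertex of $A_i$ to a hub of capacity at least $\kappa_i$ into which it is $\kappa_i$-absorbable. For $i\ge1$, do this so that each pin of a hub of capacity exactly $\kappa_i$ is assigned to that hub. Regard $F$ as used. For each hub of capacity at least $\kappa_n$, start a path with a gate of unused vertices.

We cover $A_n,\dots,A_1$ in this order. Before $A_i$ is treated, fewer than $\kappa_i$ vertices are used, and the paths of the hubs of capacity at least $\kappa_i$ are open. Raise them to level $\kappa_i$. Then apply Lemma~\ref{tasks} to these hubs in turn. The tasks are the unused vertices of $A_i$ assigned to the hub. The set $Z$ consists of the used vertices and the pins of all other hubs of capacity exactly $\kappa_i$. It is negligible for a hub of larger capacity because $|Z|\le\kappa_i$. It is negligible for a hub of capacity $\kappa_i$ because the other hubs have kept away from its pins since the raising. The paths of hubs of capacity above $\kappa_i$ remain open.

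It remains to cover $A_0$, using the hubs of capacity $\kappa$. Write $A_0$ as an increasing union of small sets $A^\alpha$ $(\alpha<\cf\kappa)$. We proceed in rounds $\alpha<\cf\kappa$. In each round one hub is \emph{active}, and the hubs take turns cyclically after $0$ and after every limit.

In round $\alpha$, let $\mu^-<\kappa$ bound $|A^\alpha|$, the number of used vertices and all earlier levels. Let $\mu_\alpha$ be the level $\mu'$ that (H4)(a) provides for $\mu^-$ and the active hub. First make all the paths open of level $\mu_\alpha$. If $\alpha$ is not a limit, raise them. If $\alpha$ is a limit, apply (H4)(b) for each hub to the parcels it has treated so far, and append a block of $X$ followed by $g_1(T)$, all unused.

Then take a parcel of the active hub that lies in $Q_{\mu_\alpha}$, has size at most $\mu_\alpha$, and avoids $A^\alpha$ and the used vertices. Apply Lemma~\ref{tasks} to its cells and to the unused vertices of $A^\alpha$ assigned to this hub. The cells of each parcel are served entirely within its round, so the sequences remain admissible at limit rounds. After $\cf\kappa$ rounds, the paths partition $V\setminus F$.
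\end{proof}

\section{Extending stages}\label{sec4}

In this section we prove Lemma~\ref{extend}.

\subsection{Good families}
By induction, goodness is preserved when $s$ or $I$ is decreased.

\begin{lemma}\label{good}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If every member of $\cA$ contains a member of an $s$-good family $\cB$, then $\cA$ is $s$-good. In particular, subfamilies of $s$-good families are $s$-good, and \textup{(G2)} holds for all test cardinals.
\item If $\cA$ is $qs$-good on $S=S_1\cup\dots\cup S_q$, then it is $s$-good on some $S_i$.
\item Let $\cB$ be an $s$-good family of subsets of $S$, and assign some $B_A\in\cB$ to each $A\in\cA$. If for each $x\in S$ the family $\{A\colon x\in B_A\}$ is $s$-good on a set $S_x$, then $\cA$ is $s$-good on $\bigcup_{x\in S}S_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $|\bigcup\cA|$; (G1) is clear. Given $\rho$ and $\cA'\subseteq\cA$ as in (G2), choose at most $\rho$ corresponding members of $\cB$. There is a set $S'$ of size less than $\rho$ on which these members, or all of $\cB$, are good. By induction, $\cA'$ is good on $S'$.

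(b) We use induction on $|S|$. Suppose that for each $i$ a subfamily $\cA_i$ witnesses the failure on $S_i$, either of (G1) or of (G2) at a test cardinal $\rho_i\le|S|$. If all witnesses are of the first kind, we contradict (G1) on $S$. Otherwise, $\bigcup_i\cA_i$ is $qs$-good on some $S'\subseteq S$ of size less than the largest $\rho_i$. By induction, it is $s$-good on some $S'\cap S_i$. This contradicts the choice of $\cA_i$.

(c) We use induction on $|S|+|\bigcup S_x|$. For (G1), first choose $x$ in the $s$ sets $B_A$ concerned, and then a point of $S_x$. Given $\rho$ and $\cA'$ as in (G2), choose $S'\subseteq S$ of size less than $\rho$ on which $\{B_A\colon A\in\cA'\}$ is good. For each $x\in S'$, choose $S'_x\subseteq S_x$ of size less than $\rho$ on which $\{A\in\cA'\colon x\in B_A\}$ is good. Since $\rho$ is regular, $\bigcup S'_x$ has size less than $\rho$. By induction, $\cA'$ is good on it.
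\end{proof}

If $\chi$ is regular and not a test cardinal, then the tails of $\chi$ form an $s$-good family for all $s$, because fewer than $\chi$ tails have a common point.

\begin{lemma}\label{base}
On a set of size $\lambda$ there is a filter base $\cD$, with $|\cD|\le\lambda^+$, such that every subset of size less than $\lambda$ is avoided by a member of $\cD$, and such that $\cD$ is $s$-good for all $s$ provided that $\cf\lambda$ is not a test cardinal.
\end{lemma}

\begin{proof}
For regular $\lambda$, take the tails. For singular $\lambda$, Shelah's theorem \cite[Ch.~II, Theorem 1.5]{Sh} provides regular cardinals $\lambda_i$ $(i<\cf\lambda)$ increasing to $\lambda$, and functions $h_\alpha\in\prod_i\lambda_i$ $(\alpha<\lambda^+)$ that are increasing and cofinal modulo bounded subsets of $\cf\lambda$. On the set $\{(i,\xi)\colon\xi<\lambda_i\}$, let $\cD$ consist of the sets
\[
\{(i,\xi)\colon i\ge i_0,\ \xi>h_\alpha(i)\}\qquad(i_0<\cf\lambda,\ \alpha<\lambda^+).
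\]
This is a filter base, and it has the avoidance property since the $h_\alpha$ are cofinal. Given at most $\lambda$ members, choose $\beta$ above all their indices $\alpha$. Each of them contains a tail of the sequence $(i,h_\beta(i))_{i<\cf\lambda}$. So they are good on this sequence, which implies (G2).
\end{proof}

\subsection{Objects}
We record three facts. First, since the $\cD_p$ are filter bases, Lemma~\ref{good}(a) gives:
\begin{equation}\label{restrict}
\text{if $O$ is an $s$-object, then so is $O\cap C(\emptyset,f)$ for every selector $f$.}
\end{equation}
Likewise, a small superset of an $s$-object is an $s$-object.

Second, call a family of objects \emph{small} if the total size of the objects and their exceptional sets is less than $\kappa$. For all $s$, all $\mu<\kappa$ and all small $Z$, a rich set contains a small family of $\mu$ disjoint $s$-objects avoiding $Z$. For regular $\kappa$ this is clear. For singular $\kappa$, sort $\kappa$ such objects into $\cf\kappa$ classes of bounded size; some class has at least $\mu$ members.

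Third, suppose conversely that such families are available for all $s$, $\mu$ and $Z$. Choose $\cf\kappa$ of them in turn, each avoiding its predecessors, with every $s$ used cofinally often, and with $\mu$ tending to $\kappa$ if $\kappa$ is singular. This gives a family of pairwise disjoint objects that includes $\kappa$ many $s$-objects for each $s$. Its union is rich. We call this \emph{assembling}.

\begin{proof}[Proof of Lemma~\ref{extend}]
For (a) and (b) we construct, for given $s$, $\mu$ and $Z$, a small family of $\mu$ disjoint new $s$-objects avoiding $Z$, and then assemble. Property (S) will hold within each new object. It then holds for their union, because the objects are disjoint.

(a) Take a small family of $\mu$ disjoint $(s+1)$-objects $O$ avoiding $Z$. Choose distinct vertices $t_O$ outside $Z$, $\Lambda$ and all their traces and exceptional sets. Append $t_O$ to each word of $O$. The new word lies in $C(X,f)$ if the old one lies in $C(X\cup\{t_O\},f')$, where $f'$ arises from $f$ by substituting $t_O$. So we obtain $s$-objects.

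(b) Suppose that $p$ is wide. As above, there are $\mu$ batches avoiding $Z\cup\Lambda$ for which the union of the sets $Z(b)$ is small. Take a small family of $\mu$ disjoint $s$-objects avoiding $Z$, these batches and this union. Append a different batch to each object, and add the corresponding sets $Z(b)$ to its exceptional set. The new rule then imposes no condition for sets $X$ avoiding the exceptional set.

Suppose that $p$ is narrow. Delete at most one element of $I$, so that $\cf|L_p|$ is not a test cardinal, and take $\cD_p$ from Lemma~\ref{base}. Take a small family of $\mu$ disjoint $s$-objects avoiding $Z\cup L_p$, and append all possible batches to all their words. Lemma~\ref{good}(c) with $\cB=\cD_p$ shows that we obtain $s$-objects.

(c) Suppose that $q$ colours are used. By Lemma~\ref{good}(b), every $qs$-object contains a monochromatic $s$-object. So for each $s$, some colour class contains $\kappa$ disjoint $s$-objects. One class does so for infinitely many $s$, and it is rich.
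\end{proof}

\section{Finding hubs}\label{sec5}

In this section we prove Lemma~\ref{dichotomy}. Write $L=L_p$ and $\lambda=|L|$. We call $\pi(w)$ the cell of $w$, and fitting always refers to colour $j$.

For finite $X\subseteq V$, let $N(X)$ be the set of words whose cell is fitted by some plug contained in $X$. Adding the rule in (i) replaces $C(X,f)$ by $C(X,f)\setminus N(X)$. Call an $s$-object \emph{killing} if it is an $s$-object with this rule added.

Split $I$ into infinite sets $I_0$ and $I_1$. Each regular cardinal fails to be a test cardinal for at least one of them. By assembling, $W$ has $\kappa$ rich subsets with pairwise disjoint traces. If each of them contains, for every $s$, a killing $s$-object with respect to $I_0$, then (i) holds. Otherwise, replace $W$ by one of these subsets for which this fails, and repeat the argument with $I_1$. We may thus assume that for some integer $s_0$,
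\begin{equation}\label{nokill}
\text{$W$ contains no killing $s_0$-object with respect to $I_0$ or $I_1$.}
\end{equation}
We shall derive (ii). Put $d=s_02^{s_0}+1$.

\subsection{Connectivity}
A \emph{rank} is the cardinal $\nu=\kappa$ if $\kappa$ is regular, and any regular $\nu$ with $|\Lambda|<\nu<\kappa$ if $\kappa$ is singular. Two words are \emph{$\nu$-related} if every set of fewer than $\nu$ vertices is avoided by some plug that fits both their cells.

A set $Z$ is \emph{$\nu$-thin} if $|Z|<\nu$ and $|Z\cap L|<\lambda$. If an $s$-object avoids a $\nu$-thin set $Z$, then by \eqref{restrict} its words whose cells avoid $Z$ still form an $s$-object.

\begin{claim}\label{tree}
Let $\nu$ be a rank. There is no tree of sequences $(w_1,\dots,w_d)$ of pairwise not $\nu$-related words in $W$ such that, for each proper initial segment, the possible next terms form an $s_0$-object, and such that these objects form a small family.
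\end{claim}

\begin{cproof}
Suppose that there is one. Let $E$ contain all the exceptional sets and, for each pair of terms on a branch, a set of size less than $\nu$ witnessing that they are not $\nu$-related. Then $E$ is small, and a plug avoiding $E$ fits the cell of at most one term on each branch.

For a node $(w_1,\dots,w_i)$, consider the sets $C(X,f)\setminus N(X)$ with $|X|\le s_0$, $X\cap E=\emptyset$ and $w_1,\dots,w_i\in C(X,f)$. We claim that they are $s_0$-good on the set of words occurring on the branches through this node. For $i=d$ this holds because each of them omits at most $2^{s_0}$ of the $d$ terms. It follows for smaller $i$ by Lemma~\ref{good}(c). For $i=0$ it contradicts \eqref{nokill}.
\end{cproof}

A \emph{core} of rank $\nu$ and \emph{strength} $t$ is a family of $\nu$ disjoint $t$-objects in $W$, small if $\nu<\kappa$, whose union $K$ has the following property. For all $w,w'\in K$ and every $\nu$-thin $Z$, some $w''\in K$ is $\nu$-related to both $w$ and $w'$ and has a cell avoiding $Z$. We also write $K$ for the core itself.

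\begin{claim}
There is a core of every rank $\nu$ and every strength $t\ge s_0$.
\end{claim}

\begin{cproof}
Suppose not. Fix $\nu$ disjoint $6^dt$-objects, forming a small family if $\nu<\kappa$. Call a subset of their union \emph{$u$-large} if it meets $\nu$ of them in $u$-objects. Let $R(w)$ be the set of words that are $\nu$-related to $w$. Suppose that $S$ is $6u$-large, where $u\ge t$, and put
\[
S_0=\{w\in S\colon S\setminus R(w)\text{ is not $u$-large}\}.
\]

Assume that $S_0$ is $3u$-large, and consider those of its intersections with the fixed objects that are $3u$-objects. Given $w,w'\in S_0$, cover each of these by its parts outside $R(w)$, outside $R(w')$, and inside both. By Lemma~\ref{good}(b), the third part is a $u$-object in $\nu$ cases. One of these $u$-objects avoids any given $\nu$-thin set. So these intersections form a core, a contradiction.

Hence $S\setminus S_0$ is $3u$-large, by Lemma~\ref{good}(b). In particular, $S$ contains an $s_0$-object such that $S\setminus R(w)$ is $u$-large for each of its words $w$. Repeating this argument in each of the sets $S\setminus R(w)$, to depth $d$, produces a tree forbidden by Claim~\ref{tree}.
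\end{cproof}

For every rank $\nu$ and every $t\ge ds_0$, fix one core. Let $\cU$ be an ultrafilter on these cores along which $\nu$ and $t$ eventually reach any given values.

A word $w\in W$ is \emph{attached} to a core $K$ of rank $\nu$ if, for every $\nu$-thin $Z$, it is $\nu$-related to a word of $K$ whose cell avoids $Z$. All words of $K$ are attached to $K$. An object in a core of strength $t$ \emph{likes} a core $K'$ if its words attached to $K'$ form a $\lfloor t/d\rfloor$-object. It is \emph{sociable} if it likes $\cU$-almost all cores. A core of rank $\nu$ is \emph{sociable} if $\nu$ of its objects are.

\begin{claim}
$\cU$-almost all cores are sociable.
\end{claim}

\begin{cproof}
Suppose not. We choose non-sociable cores $K_1,\dots,K_d$ of ranks $\nu_1\le\dots\le\nu_d$, and non-sociable objects $O_i$ in $K_i$, as follows. Let $K_i$ be liked by none of $O_1,\dots,O_{i-1}$, and let its rank exceed their sizes. For each word $w$ in these objects that is not attached to $K_i$, fix a $\nu_i$-thin witness $Z(w,i)$. The union of these witnesses has size less than $\nu_i$, so we can choose $O_i$ to avoid it.

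By Lemma~\ref{good}(b), the words of $O_i$ that are attached to none of $K_{i+1},\dots,K_d$ form an $s_0$-object $O'_i$. Given $w_1,\dots,w_{i-1}$, allow as next terms those words of $O'_i$ whose cells avoid $Z(w_1,i)\cup\dots\cup Z(w_{i-1},i)$. They form an $s_0$-object. None of them is $\nu_i$-related to an earlier term, and hence none is $\nu_d$-related to one. This contradicts Claim~\ref{tree}.
\end{cproof}

For $\mu<\kappa$, let $Q_\mu$ be the set of cells of those words that are attached to a sociable core of rank greater than $\mu$. We show that these sets, for the levels $\mu$, form the required hub.

If $\kappa$ is regular, then $Q_\mu$ does not depend on $\mu$. If $\lambda<\kappa$, it does not depend on $\mu\le\lambda$, because all ranks exceed $|\Lambda|$; and $B\subseteq L$ has size at most $\lambda$. In the latter case, all cells of $Q_\omega$ avoid $L\setminus B$. So, when choosing cells, we may replace a negligible set $Z$ by the thin set $Z\setminus(L\setminus B)$.

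Let us check (H1). Suppose first that $w$ and $w'$ are attached to the same sociable core $K$ of rank $\nu>\mu$. Choose words $w_1,w_1'\in K$ that are $\nu$-related to $w$ and $w'$ respectively, and then a word $w''\in K$ that is $\nu$-related to $w_1$ and $w'_1$. Finally choose four plugs. At each choice we can avoid $Z$ and everything chosen before. This gives the route.

In general, $w$ and $w'$ are attached to sociable cores $K$ and $K'$ of rank greater than $\mu$. Take one sociable object of $K$ and $2k+3$ sociable objects of $K'$, all avoiding $Z\cup\pi(w)\cup\pi(w')$. Some sociable core $K''$ of rank greater than $\mu$ is liked by all of them. We can therefore pick words $w_2\in K$ and $w'_2\in K'$, both attached to $K''$, whose cells avoid each other and $Z\cup\pi(w)\cup\pi(w')$. Apply the first case to $(w,w_2)$, to $(w_2,w_2')$ and to $(w_2',w')$, using new vertices each time. This proves (H1).

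Next, let $s$, $\mu<\kappa$ and a small set $Z$ be given. Take a sociable core of rank greater than $\mu+|Z|$ and strength at least $ds$, and $\mu$ of its sociable objects avoiding $Z$. Let $\mu'$, with $\mu\le\mu'<\kappa$, bound their total size. Each of them likes a sociable core of rank greater than $\mu'$. Passing to the attached words, we obtain:
\begin{itemize}
\item[$(**)$] for some $\mu'$ with $\mu\le\mu'<\kappa$, there are $\mu$ disjoint $s$-objects in $W$, of total size at most $\mu'$, that avoid $Z$ and have all their cells in $Q_{\mu'}$.
\end{itemize}
Assembling these families gives a rich set $W'\subseteq W$. For each $\mu$, all its words outside a small initial part have their cells in $Q_\mu$. Let $Z_\mu$ be the union of the traces of that part. Then $W'$ is as required in (ii), once we have verified (H2)--(H4).

\subsection{Parcels}
Let $\lambda=\kappa$. The first assertion of (H4) follows from (S). Call a sequence of $s_0$-objects in $W$, of limit length less than $\cf\kappa$, \emph{bad} if there are a level $\mu$ and a small set $Z$ with the following property: no plug avoiding $Z$ fits both a cell of $Q_\mu$ avoiding $Z$ and cells of cofinally many terms.

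\begin{claim}
There are a level $\mu^*$ and a small set $Z^*$ such that no bad sequence consists of objects that avoid $Z^*$ and have all their cells in $Q_{\mu^*}$.
\end{claim}

\begin{cproof}
Otherwise, choose $2d$ bad sequences in turn, so that the objects of each avoid $Z$ and have their cells in $Q_\mu$ for the witnesses $\mu,Z$ of all earlier ones. Passing to cofinal subsequences, we may assume that all lengths are regular. Keep $d$ sequences whose lengths are not test cardinals for one and the same $I_\varepsilon$.

Let $E$ be the union of all exceptional sets and all witnesses $Z$. It is small. For a plug avoiding $E$, there is at most one sequence in which it fits cells of cofinally many terms. Hence, if $|X|\le s_0$ and $X$ avoids $E$, then all but at most $2^{s_0}$ of the sequences have a tail disjoint from $N(X)$. Apply Lemma~\ref{good}(c), first to the tails of each sequence and then to the set of $d$ sequences. It shows that the union of all the objects is a killing $s_0$-object with respect to $I_\varepsilon$, contrary to \eqref{nokill}.
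\end{cproof}

Let the parcels be the sets of cells of those $s_0$-objects in $W$ that avoid $Z^*$ and have all their cells in $Q_{\mu^*}$. The claim gives (H4)(b). For (H4)(a) we may assume that $\mu\ge\mu^*$. If $\mu^+<\kappa$, apply $(**)$ to $\mu^+$ and $Z^*$; one of the $\mu^+$ objects avoids any given $\mu$ vertices. If $\mu^+=\kappa$, then $\mu'=\mu$ works by $(**)$.

\subsection{Fans}
It remains to prove (H2), with renewable cells if $\lambda<\kappa$. Let $\mu$, $Z$, $Z'$ and $\chi$ be given. By $(**)$, there is a small family of disjoint $s_0$-objects $O_\eta$ $(\eta<\chi)$ that avoid $Z$ and have their cells in $Q_\mu$.

If $\lambda<\kappa$, we shrink these objects. For every pair $(y_1,y_2)$ of blocks belonging to a non-renewable cell, fix a subset of $B$, of size less than $\lambda$, that contains a pin of every cell of $Q_\lambda$ with these blocks. The teeth of $\pi$ come after $p$, so a selector can keep the pins away from this subset and from $Z\cap B$. By \eqref{restrict}, we may therefore assume that all cells of the $O_\eta$ are renewable and avoid $Z$.

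Put $S^*=\bigcup O_\eta$, and let $E^*$ be the union of $Z'$ and the exceptional sets. Suppose that no $\chi$ cells of words in $S^*$ form a fan as in (H2). We show that $S^*$ is a killing $s_0$-object, which contradicts \eqref{nokill}. From now on, `good' means $s_0$-good with respect to an $I_\varepsilon$ for which $\chi$ is not a test cardinal. Let $\rho_0$ be the least test cardinal above $\chi$. Since $I_\varepsilon$ is infinite, $\rho_0<\chi^{+\omega}$.

\begin{claim}\label{descent}
For every $S\subseteq S^*$ with $|S|<\rho_0$, there is a set $E$ with $|E|\le|S|+\chi$ such that no plug avoiding $E\cup E^*$ fits $\chi$ disjoint cells of words in $S$.
\end{claim}

\begin{cproof}
If $|S|\le\chi$, let $E$ be the union of a maximal disjoint family of offending plugs avoiding $E^*$. This family has size at most $\chi$, as there is no fan. Otherwise $|S|$ is a successor cardinal. Write $S$ as an increasing union of $|S|$ smaller sets. Any $\chi$ words of $S$ lie in one of them, so we can take the union of the sets $E$ provided by induction.
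\end{cproof}

Call a family $\cS$ of sets of words \emph{spread} if every set of fewer than $\chi$ vertices is avoided by the cells of all words in some member of $\cS$. If $\lambda=\kappa$, let $\cS_0$ consist of the tails $\bigcup_{\eta\ge\alpha}O_\eta$. If $\lambda<\kappa$, let it consist of the intersections of these tails with the sets $\{w\colon w(p)\in D\}$ for $D\in\cD_p$; then $|\cS_0|\le\lambda^+$. In both cases $\cS_0$ is spread.

Let $\cC$ be the family of all $C(X,f)$ with $|X|\le s_0$ and $X\cap E^*=\emptyset$. Write $\cA\wedge\cS=\{A\cap D\colon A\in\cA,\ D\in\cS\}$. By \eqref{restrict} and Lemma~\ref{good}(c), the family $\cC\wedge\cS_0$ is good on $S^*$. So the following claim, applied to $S^*$, $\cC$ and $\cS_0$, shows that $S^*$ is killing.

\begin{claim}
Let $S\subseteq S^*$ and $\cA\subseteq\cC$. Let $\cS$ be spread, with $\cS=\cS_0$ or $|\cS|\le\chi$, and suppose that $\cA\wedge\cS$ is good on $S$. Then there is a set $E$ with $|E|\le|S|+\chi$ such that
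\[
\cA_E=\{A\setminus N(X)\colon A\in\cA,\ X\text{ finite},\ X\cap(E\cup E^*)=\emptyset\}
\]
is good on $S$.
\end{claim}

\begin{cproof}
We use induction on $|S|$. If $|S|<\rho_0$, take $E$ from Claim~\ref{descent}. For each finite $X$ avoiding $E\cup E^*$, some set of fewer than $\chi$ vertices meets the cells of all words in $S\cap N(X)$. Hence some member of $\cS$ avoids $S\cap N(X)$, and Lemma~\ref{good}(a) applies.

Now let $|S|\ge\rho_0$, and let $\rho$ be a test cardinal with $\rho_0\le\rho\le|S|$. We first show that for every non-empty $\cA'\subseteq\cA$ of size at most $\rho$, there is a set $S'\subseteq S$ with $|S'|<\rho$ such that the hypotheses of the claim hold for $S'$, $\cA'$ and some spread family $\cS'$.

If $|\cS|\le\rho$, this follows from (G2) with $\cS'=\cS$. Otherwise $\cS=\cS_0$ and $\rho\le\lambda<\kappa$. In that case, choose recursively sets $S_\eta\subseteq S$ $(\eta<\chi)$ of size less than $\rho$ on which $\cA'$ is good. Take $S_\eta$ inside a member of $\cS_0$ that lies in the $\eta$th tail and whose batches at $p$ avoid the pins of the cells of all earlier $S_\zeta$. This is possible because there are fewer than $\rho\le\lambda$ such pins. Put $S'=\bigcup S_\eta$ and $\cS'=\{\bigcup_{\eta\ge\alpha}S_\eta\colon\alpha<\chi\}$. Then $\cS'$ is spread, and $\cA'\wedge\cS'$ is good on $S'$ by Lemma~\ref{good}(c).

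Next we show that there is a set $E_\rho$ of size at most $\rho$ such that every subfamily of $\cA_{E_\rho}$ of size at most $\rho$ is good on a subset of $S$ of size less than $\rho$. If not, choose $\rho$ counterexamples in turn, so that the sets $X$ used in different counterexamples are disjoint. Let $\cA'$ consist of all the sets $A$ used in them, and take $S'$ as above. By induction there is a set $E'$ with $|E'|<\rho$ such that $\cA'_{E'}$ is good on $S'$. But the sets $X$ of one of the counterexamples all avoid $E'$, a contradiction.

Let $E$ be the union of the sets $E_\rho$; then $|E|\le|S|$. The family $\cA_E$ satisfies (G2) on $S$ for all test cardinals $\rho\ge\rho_0$. Each of its subfamilies of size at most $\rho_0$ is good on a subset of $S$. This gives (G1), and also (G2) for the smaller test cardinals.
\end{cproof}

This completes the proof of Lemma~\ref{dichotomy}, and hence of Theorem~\ref{main}.\qed

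\section{Rigid paths}\label{sec6}

Our example refines a standard colouring from the partition calculus for triples, in which the largest point of a triple compares the other two in an enumeration of its predecessors.

\begin{proof}[Proof of Proposition~\ref{diamond}]
By $\diamondsuit$, there are maps $g_\delta\colon\delta\to\delta$ such that every $g\colon\omega_1\to\omega_1$ satisfies $g{\restriction}\delta=g_\delta$ for stationarily many $\delta$. For each limit $\delta$ such that $g_\delta$ is injective, let $G_\delta$ be the graph with edges $\{g_\delta(\alpha),g_\delta(\alpha+1)\}$ for $\alpha<\delta$. It has maximum degree at most $2$.

For each $\gamma<\omega_1$ we construct an injection $e_\gamma\colon\gamma\to\omega$ that is increasing on all but finitely many edges of each $G_\delta$ with $\delta\le\gamma$. We may assume that $\gamma$ is infinite. List these graphs as $G^0,G^1,\dots$, padding with edgeless graphs if necessary, and list $\gamma$ as $\xi_0,\xi_1,\dots$. Put $F_0=\emptyset$. Let $F_{n+1}$ be the closure of $F_n\cup\{\xi_n\}$ under taking smaller neighbours in $G^0,\dots,G^n$. It is finite by K\H{o}nig's lemma. Let $e_\gamma$ list the sets $F_{n+1}\setminus F_n$ in turn, each in increasing order. Then $e_\gamma$ is increasing on every edge of $G^n$ whose larger end lies outside $F_n$.

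Colour a triple $\alpha<\beta<\gamma$ red if $e_\gamma(\alpha)<e_\gamma(\beta)$, and blue otherwise. Let $(v_\alpha)_{\alpha<\omega_1}$ be any injective sequence. Choose a limit $\delta$ such that $v{\restriction}\delta=g_\delta$ and $v_\delta,v_{\delta+1}\ge\delta$. For all but finitely many $\alpha<\delta$, the triple $\{v_\alpha,v_{\alpha+1},v_\delta\}$ is red, by the choice of $e_{v_\delta}$. For all but finitely many $\alpha<\delta$, the triple $\{v_{\alpha+1},v_\delta,v_{\delta+1}\}$ is blue, since the maps $e_\gamma$ are injections into $\omega$. So the sequence does not begin a monochromatic rigid path.
\end{proof}

\end{document}
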